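\documentclass[pre,preprint,a4paper]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bphi}{\boldsymbol{\varphi}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newtheorem{result}{Result}
\begin{document}

\title{An exact criterion for the stabilization of localized structures by time-delayed feedback in a three-component reaction-diffusion system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which stationary localized structures of a system with one activator and two inhibitors can be stabilized by time-delayed feedback with an arbitrary coupling matrix, at any distance from a bifurcation. The answer depends only on the Morse index $n$ of a nonlocal energy. For every coupling matrix and every delay, either the background is unstable or at least $n$ real eigenvalues remain positive, whether $n$ is odd or even. Feedback in the activator alone, with explicit strength and delay, attains this bound. Hence stabilization is possible if and only if $n=0$, even where identity coupling fails for all parameters. The same feedback makes nondegenerate structures with $n=0$ nonlinearly stable and excludes breathing and drifting structures of any amplitude.
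\end{abstract}

\maketitle

\section{Introduction}

The scheme of Pyragas~\cite{Pyragas92}, which feeds back the difference between the present and a past state, has become a standard way to stabilize solutions whose exact shape is unknown. It has been applied to unstable foci~\cite{Hoevel}, Gray-Scott patterns~\cite{Kyrychko}, pulses in excitable media~\cite{Dahlem} and cavity solitons~\cite{Laser}. For localized structures in a three-component reaction-diffusion system, Gurevich studied feedback with an identity coupling matrix~\cite{Gurevich13,Gurevich14}. Reference~\cite{Gurevich14} gives the domains in which a breathing mode is stabilized and an order parameter equation near the Hopf point, and leaves other coupling matrices open. More recently, Veerman and Schneider~\cite{Veerman} stabilized pulses of a two-component system by proportional feedback, which requires the pulse profile. They name delayed feedback, its nonlinear stability theory and nondiagonal coupling as open directions.

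Two general obstructions are known. An odd number of positive real eigenvalues cannot be stabilized by any coupling matrix, and any number of them is an obstacle if the matrix commutes with the linearization and has real spectrum~\cite{Nakajima,deWolff}. For controllable ordinary differential equations with a freely chosen matrix, an even number is no obstacle, and auxiliary controller variables remove the parity restriction as well~\cite{Kokame,Pyragas01}. In the absence of control, the stability of activator-inhibitor patterns has been related to a variational index by means of their skew-gradient structure~\cite{Yanagida,ChenHu,ChenJimboMorita,LiXingYang}. Noncommuting, nondiagonal feedback destroys this structure.

In this paper we solve the stabilization problem of Ref.~\cite{Gurevich14} for all constant coupling matrices. We show that the Morse index of a localized structure bounds the number of its unstable modes from below under every such feedback that keeps the background stable. No assumption on parity, commutativity or symmetry is needed. We then show that feedback in the activator alone removes all other instabilities, however slow the inhibitors are. Finally, we derive an energy balance for the full nonlinear system, valid without restriction on the amplitude.

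\section{Linear stability analysis}

We consider the system~\cite{Schenk,Gurevich14}
\begin{equation}\label{eq:rd}
\begin{split}
\partial_tu&=D_u\Delta u+f(u)-\kappa_3v-\kappa_4w+\kappa_1,\\
\eta\,\partial_tv&=D_v\Delta v+u-v,\\
\theta\,\partial_tw&=D_w\Delta w+u-w
\end{split}
\end{equation}
on $\mathbb{R}^d$, $d\le3$, with $f(u)=\Lambda u-u^3$. The constants $\Lambda,D_u,\kappa_3,\kappa_4,\eta,\theta$ are positive and $D_v,D_w\ge0$. Writing Eq.~\eqref{eq:rd} as $\partial_t\bq=\mathfrak{L}[\bq]$ with $\bq=(u,v,w)^T$, the controlled system is
\begin{equation}\label{eq:ctrl}
\partial_t\bq=\mathfrak{L}[\bq]-K\bigl(\bq(t)-\bq(t-\tau)\bigr),
\end{equation}
where $\tau>0$ and $K$ is any real $3\times3$ matrix. Reference~\cite{Gurevich14} treats $K=-\alpha\mathrm{E}$, with $\mathrm{E}$ the identity. We label the inhibitors by $j=1,2$, so that $(v_j,c_j,\eta_j,D_j)$ stands for $(v,\kappa_3,\eta,D_v)$ and $(w,\kappa_4,\theta,D_w)$. We set $B_j=1-D_j\Delta\ge1$ and $\be=(1,0,0)^T$. Norms and scalar products are those of $L^2$, linear in the second argument.

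A localized structure is a nonconstant stationary solution $\bq_0$ that differs from a homogeneous stationary state $(\bar u,\bar u,\bar u)^T$ by an element of $X=H^2(\mathbb{R}^d)^3$. Radial spots~\cite{Heijster} are examples, but no symmetry is assumed. By elliptic regularity $u_0-\bar u$ lies in all Sobolev spaces. In particular, $V=f'(u_0)-f'(\bar u)$ is smooth and vanishes at infinity.

Since $v_{j0}-\bar u=B_j^{-1}(u_0-\bar u)$, the profile $u_0$ is a critical point of the energy
\begin{equation}\label{eq:energy}
\cE[u]=\int\Bigl(\frac{D_u}{2}|\nabla u|^2-\int_{\bar u}^{u}\bigl(f(\sigma)-f(\bar u)\bigr)d\sigma\Bigr)d\mathbf{r}
+\sum_j\frac{c_j}{2}\bigl\langle u-\bar u,B_j^{-1}(u-\bar u)\bigr\rangle .
\end{equation}
Its Hessian at $u_0$ is the self-adjoint operator
\begin{equation}\label{eq:hess}
\cH=h(-\Delta)-V,\qquad h(p)=D_up-f'(\bar u)+\sum_j\frac{c_j}{1+D_jp}.
\end{equation}
Throughout we assume that $h_0=\min_{p\ge0}h(p)>0$, that is, the background is below the Turing threshold. The essential spectrum of $\cH$ is then $[h_0,\infty)$. The number $n$ of its negative eigenvalues, counted with multiplicity, is finite and is called the Morse index. Neither $\bq_0$ nor $n$ depends on $\eta$, $\theta$, $K$ or $\tau$.

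Perturbations $\bphi\,e^{\lambda t}$ of $\bq_0$ obey $\cD(\lambda)\bphi=0$, where
\begin{gather}
\cD(\lambda)=M(\lambda,-\Delta)-V\be\be^T,\nonumber\\
M(\lambda,p)=\lambda\mathrm{E}+K\bigl(1-e^{-\lambda\tau}\bigr)+
\begin{pmatrix}
D_up-f'(\bar u)&\kappa_3&\kappa_4\\
-1/\eta&(1+D_vp)/\eta&0\\
-1/\theta&0&(1+D_wp)/\theta
\end{pmatrix}.\label{eq:M}
\end{gather}
The domain is $H^2$ in the diffusing components and $L^2$ in the others. The spectrum of $\bq_0$ is the set of $\lambda$ for which $\cD(\lambda)$ has no bounded inverse, and that of the background is defined likewise by $M(\lambda,-\Delta)$. We call a state linearly stable if it has no spectrum with $\mathrm{Re}\,\lambda>0$.

Eliminating the inhibitors shows that $M(0,-\Delta)$ is invertible and that
\begin{equation}\label{eq:G0}
\be^TM(0,-\Delta)^{-1}\be=h(-\Delta)^{-1}.
\end{equation}
Our assumption on $h$ omits only the marginal case $h_0=0$. Indeed, if $h(p)<0$ for some $p$, then $\det M(0,p)<0$, whereas $\det M(\lambda,p)\to+\infty$ as $\lambda\to+\infty$. The background is then unstable for all $K$ and $\tau$.

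\subsection{Arbitrary coupling matrices}

Our first goal is a lower bound on the number of positive eigenvalues. The idea is that the nonlinearity sees only the activator. For real $\lambda$ the rest of the system, including the feedback, therefore enters through one real function of the wave number, which defines a self-adjoint operator whatever $K$ is. We combine this observation with the Birman-Schwinger principle for potentials of both signs~\cite{Pushnitski} and a count of eigenvalue crossings~\cite{Robbin}.

\emph{The background.} Suppose that $M(\lambda,-\Delta)$ has no bounded inverse for some $\lambda>0$. Then the smallest singular value of $M(\lambda,p)$ has infimum zero over $p\ge0$. Hence there are normalized wave packets $\bphi_l$, with compact Fourier supports, such that $M(\lambda,-\Delta)\bphi_l\to0$. Translating them far enough gives $V\bphi_l\to0$ as well. Thus $\lambda$ also belongs to the spectrum of $\bq_0$.

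\emph{A self-adjoint family.} Suppose now that $M(\lambda,-\Delta)$ is invertible for all $\lambda>0$. For real $s$ define
\begin{equation}\label{eq:G}
G(s)=\begin{cases}
\bigl(h(-\Delta)-s\bigr)^{-1},&s\le0,\\
\be^TM(s,-\Delta)^{-1}\be,&s\ge0.
\end{cases}
\end{equation}
The two definitions agree at $s=0$ by Eq.~\eqref{eq:G0}. Each $G(s)$ is a Fourier multiplier with a real symbol, hence self-adjoint, and it maps $L^2$ boundedly into $H^2$ because $D_u>0$. The family is norm continuous, and smooth on each closed half-line. It tends to zero as $s\to\pm\infty$, since $M(s,-\Delta)$ is the sum of $s$, a nonnegative operator and a matrix that is bounded for $s\ge0$.

Write $V=WJW$, where $W=|V|^{1/2}$ and $J=\mathrm{sign}\,V$, with $J=1$ where $V=0$. Since $W$ vanishes at infinity, $C(s)=WG(s)W$ is compact. Consider the self-adjoint operators
\begin{equation}
A(s)=J-C(s),\qquad A(\pm\infty)=J.
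\end{equation}
For $s\le0$, the equation $(\cH-s)\chi=0$ is equivalent to $\chi=G(s)V\chi$. For $s\ge0$, the equation $\cD(s)\bphi=0$ is equivalent to $\chi=G(s)V\chi$ together with $\bphi=M(s,-\Delta)^{-1}\be V\chi$. The maps $\psi=JW\chi$ and $\chi=G(s)W\psi$ are mutually inverse bijections between the solutions of $\chi=G(s)V\chi$ and $\ker A(s)$. Therefore
\begin{equation}\label{eq:kernels}
\ker A(s)\cong\ker(\cH-s)\quad(s\le0),\qquad
\ker A(s)\cong\ker\cD(s)\quad(s\ge0).
\end{equation}

\emph{Reduction to a matrix.} Orthonormal bases of the eigenspaces of $J$ provide finite-rank orthogonal projectors that commute with $J$ and converge strongly to the identity. The set $\{C(s):-\infty\le s\le\infty\}$ is norm compact and consists of compact operators. Hence one of these projectors, $P$, satisfies $\|QC(s)Q\|\le1/2$ for all $s$, where $Q=1-P$. As $J$ is unitary, $QA(s)Q$ is invertible on the range of $Q$. For $x$ in the range of $P$ put
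\begin{equation}
Z(s)x=x-(QAQ)^{-1}QAx,\qquad S(s)=Z^*AZ .
\end{equation}
Then $S(s)$ is a continuous family of Hermitian matrices, and $S(\pm\infty)=PJP$ is invertible. From $QAZ=0$ we get $AZ=S$, so $Z$ maps $\ker S$ bijectively onto $\ker A$. Since $Z'$ takes values in the range of $Q$, we also have $S'=Z^*A'Z$. By first-order perturbation theory, the zero eigenvalues of $S$ thus move according to the quadratic form $\langle\psi,A'\psi\rangle$ on $\ker A$.

\emph{Counting.} Let $\nu(s)$ be the number of negative eigenvalues of $S(s)$, and let $\nu_0=\nu(\pm\infty)$. For $s\le0$, with the left derivative at $s=0$,
\[
\langle\psi,A'(s)\psi\rangle=-\|G(s)W\psi\|^2=-\|\chi\|^2<0
\]
for nonzero $\psi\in\ker A(s)$. As $s$ increases, $\nu$ therefore grows by $\dim\ker(\cH-s)$ at each negative eigenvalue of $\cH$, and it is continuous from the left at $s=0$. This gives $\nu(0)=\nu_0+n$.

For the right derivative at $s=0$ we have $G'=-\be^TM^{-1}(\mathrm{E}+\tau K)M^{-1}\be$. If $\chi\in\ker\cH$, then $W\psi=V\chi=h(-\Delta)\chi$. Applying the inverses of $M(0,-\Delta)$ and of its transpose to $\be\,h(-\Delta)\chi$ yields, respectively,
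\[
\bphi=\bigl(\chi,\,B_1^{-1}\chi,\,B_2^{-1}\chi\bigr)^T,\qquad
\bphi^\dagger=\bigl(\chi,\,-\kappa_3\eta B_1^{-1}\chi,\,-\kappa_4\theta B_2^{-1}\chi\bigr)^T .
\]
Hence $\langle\psi,A'(0+)\psi\rangle$ equals
\begin{equation}\label{eq:Gamma}
\Gamma(\chi)=\bigl\langle\bphi^\dagger,(\mathrm{E}+\tau K)\bphi\bigr\rangle,\qquad\chi\in\ker\cH .
\end{equation}
Let $n_\Gamma$ be the number of negative directions of this form. For small $s>0$ we obtain $\nu(s)\ge\nu_0+n+n_\Gamma$.

Arrange the eigenvalues of $S(s)$ in increasing order, so that each is continuous in $s$. Those with numbers $\nu_0+1,\dots,\nu_0+n+n_\Gamma$ are negative for small $s>0$ and positive at $s=+\infty$. Each of them vanishes at some $s>0$, and if $l$ of them vanish at the same point, the kernel there has dimension at least $l$. By Eq.~\eqref{eq:kernels} we have proved the following.

\begin{result}\label{res:lower}
For every real matrix $K$ and every $\tau>0$, either the background and $\bq_0$ have a common positive spectral value, or
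\[
\sum_{\lambda>0}\dim\ker\cD(\lambda)\ \ge\ n+n_\Gamma .
\]
In particular, a structure with $n\ge1$ is unstable under every feedback of the form~\eqref{eq:ctrl}.
\end{result}

For the lower bound $n$ we used only that the feedback adds to $M$ a real matrix that is bounded and continuous for $\lambda\ge0$ and vanishes at $\lambda=0$. This bound therefore holds also for several delays and for extended feedback~\cite{Socolar}. It even holds if one adds controller fields obeying $\partial_t\mathbf{y}=A_c\mathbf{y}+B_c\bigl(\bq(t)-\bq(t-\tau)\bigr)$, with constant real matrices and an invertible, possibly unstable $A_c$, and feeds them back linearly. The enlarged matrix $M(0,p)$ is block triangular, so Eq.~\eqref{eq:G0} and the proof are unchanged. The devices that overcome real instabilities in finite dimensions~\cite{Kokame,Pyragas01} thus fail here, because the same controller must keep the background stable.

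\subsection{Feedback in the activator}

Our next goal is to attain the bound $n$. We choose
\begin{equation}\label{eq:act}
K=\mathrm{diag}(k,0,0),\qquad k\ge0 .
\end{equation}
For short delays this resembles derivative feedback~\cite{Kokame} and slows the activator by the factor $1+k\tau$, so that the inhibitors can follow it. The analogy says nothing about the further modes created by the delay, so we estimate the exact problem.

Set $m=\kappa_3\eta+\kappa_4\theta$, and suppose that for some number $\delta\ge\tau$
\begin{equation}\label{eq:cond}
\varepsilon_1=1+k\tau-\delta\Lambda-m>0,\qquad
\varepsilon_2=1-\delta\Lambda-\frac{k\tau^2}{2\pi^2\delta}-\frac{(\kappa_3+\kappa_4)\tau}{2\pi}>0 .
\end{equation}
These conditions can always be met. For example, the choice
\begin{equation}\label{eq:recipe}
k=\frac{m}{\tau},\qquad
\tau\le\min\Bigl\{\frac{1}{4\Lambda},\ \frac{\pi^2}{8\Lambda m},\ \frac{\pi}{2(\kappa_3+\kappa_4)}\Bigr\}
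\end{equation}
with $\delta=1/(4\Lambda)$ gives $\varepsilon_1=3/4$ and $\varepsilon_2\ge1/4$. More generally, taking $\delta=\sqrt\tau$ shows that any fixed product $k\tau\ge0$ with $1+k\tau>m$ is admissible for sufficiently small $\tau$.

\emph{A frequency inequality.} Let $\varepsilon=\min(\varepsilon_1,\varepsilon_2)$. We claim that for all $\rho\in[0,1]$ and $\omega\in\mathbb{R}$
\begin{equation}\label{eq:freq}
\Psi(\rho,\omega)=1-\delta\Lambda+\rho k\frac{\sin\omega\tau}{\omega}+\delta k(1-\rho\cos\omega\tau)-\sum_j\frac{c_j\eta_j}{1+\eta_j^2\omega^2}\ \ge\ \varepsilon .
\end{equation}
Since $\Psi$ is affine in $\rho$, it suffices to check the endpoints. For $\rho=0$, the inequality $\delta\ge\tau$ gives $\Psi\ge\varepsilon_1$. For $\rho=1$ put $x=|\omega|\tau$.

If $x\le\pi$, then $(\sin x)/x\ge\cos x$. The two terms containing $k$ add up to at least $k\tau$, and again $\Psi\ge\varepsilon_1$.

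If $x\ge\pi$, put $\sigma=|\sin(x/2)|$. These two terms now add up to at least
\[
2\delta k\sigma^2-\frac{2k\tau}{\pi}\,\sigma\ \ge\ -\frac{k\tau^2}{2\pi^2\delta}.
\]
Moreover, $\eta_j/(1+\eta_j^2\omega^2)\le1/(2|\omega|)\le\tau/(2\pi)$. Hence $\Psi\ge\varepsilon_2$, and the claim follows.

\emph{Elimination of the inhibitors.} For $\mathrm{Re}\,\lambda>-1/\max_j\eta_j$ the operators $R_j=(B_j+\eta_j\lambda)^{-1}$ are bounded. The equation $\cD(\lambda)\bphi=\mathbf{g}$ is then equivalent to
\begin{equation}\label{eq:elim}
T(\lambda)\varphi_u=g_u-\sum_jc_j\eta_jR_jg_j,\qquad
\varphi_j=R_j(\varphi_u+\eta_jg_j),
\end{equation}
where
\begin{equation}
T(\lambda)=\lambda+k\bigl(1-e^{-\lambda\tau}\bigr)-D_u\Delta-f'(u_0)+\sum_jc_jR_j,\qquad T(0)=\cH .
\end{equation}
Let $\lambda=s+i\omega$ with $s\ge0$, let $\rho=e^{-s\tau}$, and let $\chi\in H^2$ have $\|\chi\|=1$. We have $f'\le\Lambda$, $\mathrm{Re}\langle\chi,R_j\chi\rangle\ge0$ and $\mathrm{Im}\langle\chi,R_j\chi\rangle=-\eta_j\omega\|R_j\chi\|^2$, with $\|R_j\|^2\le(1+\eta_j^2\omega^2)^{-1}$. For $\omega\ne0$ it follows that
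\begin{equation}\label{eq:key}
\frac1\omega\,\mathrm{Im}\langle\chi,T\chi\rangle+\delta\,\mathrm{Re}\langle\chi,T\chi\rangle\ \ge\ \Psi(\rho,\omega)\ \ge\ \varepsilon .
\end{equation}
Thus $T(\lambda)$ and its adjoint $T(\bar\lambda)$ are both bounded below, so $T(\lambda)$ is invertible. There is no nonreal spectrum in the closed right half-plane.

\emph{Real eigenvalues.} Letting $\omega\to0$ in Eq.~\eqref{eq:key} gives
\begin{equation}\label{eq:mono}
T'(s)+\delta T(s)\ge\varepsilon,\qquad\text{hence}\qquad
\frac{d}{ds}\bigl(e^{\delta s}T(s)\bigr)\ge\varepsilon\qquad(s\ge0).
\end{equation}
The min-max values of the self-adjoint operator $e^{\delta s}T(s)$ are therefore continuous and increase with slope at least $\varepsilon$. Its essential spectrum stays in $[h_0,\infty)$. At $s=0$ exactly $n$ of these values are negative. Each of them vanishes at exactly one $s>0$, and all the others are positive for $s>0$. So there are exactly $n$ positive eigenvalues.

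On $\ker T(s)$, including the case $s=0$, Eq.~\eqref{eq:mono} shows that $T'(s)$ is positive definite. The Schur complement of $T(\lambda)$ on this finite-dimensional kernel is consequently $\lambda-s$ times a positive matrix, up to $O\bigl((\lambda-s)^2\bigr)$. Hence $s$ is an isolated spectral point and a simple pole of $T^{-1}$, and by Eq.~\eqref{eq:elim} also of $\cD^{-1}$.

Finally, for $\mathrm{Re}\,\lambda\ge-1$ the operator $\cD(\lambda)-\lambda$ is a uniformly bounded perturbation of a nonnegative operator. So $\cD(\lambda)$ is invertible there for large $|\lambda|$. As the spectrum is closed, its remaining part has a positive distance from the imaginary axis.

\begin{result}\label{res:upper}
Under conditions~\eqref{eq:act} and~\eqref{eq:cond}, the spectrum of $\bq_0$ consists of exactly $n$ positive eigenvalues counted with multiplicity, the eigenvalue zero with multiplicity $\dim\ker\cH$, and a remainder in a half-plane $\mathrm{Re}\,\lambda\le-\gamma<0$. The nonnegative eigenvalues are semisimple.
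\end{result}

The same argument with $V=0$ shows that the background is stable. Hence the smallest number of unstable eigenvalues that any feedback can achieve on a stable background is exactly $n$. In particular, we arrive at the desired criterion.

\begin{result}\label{res:main}
Let $\eta,\theta>0$ be arbitrary. The following statements are equivalent:
\begin{enumerate}
\item[(i)] some coupling matrix and some delay make $\bq_0$ linearly stable;
\item[(ii)] the activator feedback~\eqref{eq:act} with parameters~\eqref{eq:recipe} makes $\bq_0$ linearly stable;
\item[(iii)] the Morse index is $n=0$;
\item[(iv)] without control, $\bq_0$ is linearly stable for at least one pair of inhibitor time constants.
\end{enumerate}
\end{result}

Indeed, Result~\ref{res:lower} shows that (i) and (iv) each imply (iii). Result~\ref{res:upper} shows that (iii) implies (ii), and (ii) implies (i). Applied with $k=0$ and time constants such that $m<1$, it also shows that (iii) implies (iv).

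\section{Comparison with identity coupling}

We first ask how much feedback is necessary. For the coupling~\eqref{eq:act}, insert the translation modes $\chi=\partial_iu_0$ into Eq.~\eqref{eq:Gamma} and sum over $i$. By Result~\ref{res:lower}, linear stability requires
\begin{equation}\label{eq:drift}
1+k\tau\ \ge\ \kappa_3\eta\,\frac{\|\nabla v_0\|^2}{\|\nabla u_0\|^2}+\kappa_4\theta\,\frac{\|\nabla w_0\|^2}{\|\nabla u_0\|^2}.
\end{equation}
For $k=0$ this is the known drift threshold~\cite{OrGuil}. On the other hand, $1+k\tau>\kappa_3\eta+\kappa_4\theta$ is sufficient for $n=0$ and short delays. For $D_v=0$, as in the simulations of Ref.~\cite{Gurevich14}, we have $v_0=u_0$. The two thresholds then differ by less than $\kappa_4\theta$, so the sufficient one is asymptotically sharp as $\eta\to\infty$.

Suppose now that the right-hand side of Eq.~\eqref{eq:drift} exceeds one. This happens for all sufficiently large $\theta$ and, if $D_v=0$, whenever $\kappa_3\eta\ge1$. By Result~\ref{res:lower} with $K=0$, the uncontrolled structure has a spectral value $\mu>0$. Under identity coupling, every solution of
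\[
\lambda-\alpha\bigl(1-e^{-\lambda\tau}\bigr)=\mu
\]
is a spectral value. The left-hand side vanishes at $\lambda=0$ and tends to $+\infty$, so there is always a positive solution. This is the limitation of scalar gains described in Ref.~\cite{deWolff}. In this unbounded region of the $(\eta,\theta)$ plane, identity coupling thus fails for all $\alpha$ and $\tau$, whereas activator feedback stabilizes every structure with $n=0$.

As an example, take the values $\Lambda=5.67$, $\kappa_3=1$, $\kappa_4=3.33$ of Ref.~\cite{Gurevich14}, and choose $k=25$ and $\tau=\delta=0.1$. Then $\varepsilon_2>0.23$ and $\varepsilon_1=2.933-m$. Conditions~\eqref{eq:cond} hold in the whole triangle $\eta+3.33\,\theta<2.933$. It contains both the supercritical point $(\eta,\theta)=(0.6,0.58)$ and the subcritical point $(0.62,0.64)$ of that work. We do not compute the index of the spot simulated there. By Result~\ref{res:main}, its reported stability below the Hopf threshold corresponds to $n=0$.

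\section{Nonlinear stability and energy balance}

We now turn to the full equation~\eqref{eq:ctrl}. The space $H^2$ is an algebra for $d\le3$, and diffusion generates an analytic semigroup on $X$. Deviations from the background therefore evolve under a local semiflow on $C([-\tau,0],X)$ that depends smoothly on the initial history~\cite{Wu}.

We use the following facts about the linearized semiflow (Ref.~\cite{Engel}, Secs.~IV.3 and VI.6). It is norm continuous for $t>\tau$, so its nonzero spectrum at time $t$ is the exponential of $t$ times the spectrum of its generator. The generator has the spectrum of $\cD$, and its resolvent is obtained from $\cD(\lambda)^{-1}$ by composition with, and addition of, entire operator functions. The wave packets and eigenfunctions behind Result~\ref{res:lower} can be taken in $X$, and Eq.~\eqref{eq:elim} carries Result~\ref{res:upper} over to $X$.

Let $\Phi$ be the time-one map. If $n\ge1$, its derivative at $\bq_0$ has spectral radius larger than one for every $K$ and $\tau$. A fixed point of a smooth map with this property is unstable in the sense of Lyapunov (Ref.~\cite{Henry}, Theorem~5.1.5).

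Now let $n=0$ and assume~\eqref{eq:act} and~\eqref{eq:cond}. Call $\bq_0$ nondegenerate if $\ker\cH$ is the tangent space of a smooth manifold of stationary profiles through $u_0$. This is the case, for instance, if the kernel is spanned by the translation modes. By Result~\ref{res:upper}, the derivative of $\Phi$ is then the identity along the manifold of stationary solutions and has spectral radius less than one on an invariant complement.

Choose local coordinates $(a,b)$ adapted to this splitting in which the manifold is $b=0$, and a norm in which the linearization contracts $b$. Since $\Phi(a,0)=(a,0)$, the mean value theorem gives, for $(a_1,b_1)=\Phi(a,b)$ near the origin,
\[
\|b_1\|\le\beta\|b\|,\qquad \|a_1-a\|\le\mathrm{const}\cdot\|b\|,\qquad\beta<1 .
\]
Under iteration, $b$ decays geometrically, while $a$ stays small and converges. Continuous dependence on the initial data covers the intermediate times.

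\begin{result}\label{res:local}
If $n\ge1$, then $\bq_0$ is nonlinearly unstable for all $K$ and $\tau$. If $n=0$ and $\bq_0$ is nondegenerate, then under~\eqref{eq:act} and~\eqref{eq:cond} it is nonlinearly stable, and every nearby solution converges exponentially in $X$ to a nearby stationary structure. The limit is a translate of $\bq_0$ if $\ker\cH$ consists of translation modes.
\end{result}

It remains to ask whether oscillations of large amplitude can survive, as they do for some parameters under identity coupling~\cite{Gurevich14}. Without control, a Lyapunov functional is available for fast inhibition~\cite{ChenJimboMorita}. We obtain a substitute for arbitrary $\eta$ and $\theta$ from Eq.~\eqref{eq:freq}, by Popov's method of integral estimates~\cite{Leonov}.

Assume~\eqref{eq:act} and~\eqref{eq:cond}. By parabolic smoothing, every solution is continuously differentiable in $X$ for $t>\tau$. We shift the time origin so that this holds for $t\ge-\tau$. Put $y=\partial_tu$ and $z_j=\partial_tv_j$, so that $\eta_j\partial_tz_j+B_jz_j=y$. The inhibitor equations give $B_j^{-1}(u-\bar u)-(v_j-\bar u)=\eta_jB_j^{-1}z_j$. The activator equation and its time derivative then yield
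\begin{align*}
\frac{d\cE}{dt}&=-\Bigl\langle y,\ y+k\int_0^\tau y(t-\sigma)\,d\sigma-\sum_jc_j\eta_jB_j^{-1}z_j\Bigr\rangle,\\
\frac12\frac{d}{dt}\|y\|^2&\le-\Bigl\langle y,\ -\Lambda y+k\bigl(y-y(t-\tau)\bigr)+\sum_jc_jz_j\Bigr\rangle .
\end{align*}
Hence $\mathcal{F}=\cE[u]+\frac\delta2\|y\|^2$ satisfies $d\mathcal{F}/dt\le-\langle y,Y\rangle$, where
\begin{equation}
Y=(1-\delta\Lambda)y+k\int_0^\tau y(t-\sigma)\,d\sigma+\delta k\bigl(y-y(t-\tau)\bigr)+\sum_jc_j\bigl(\delta-\eta_jB_j^{-1}\bigr)z_j .
\end{equation}

Fix $t_1>0$, and let $\tilde y$ equal $y$ on $[0,t_1]$ and zero at all other times. Solving for $z_j$, we can write $Y=\mathcal{N}\tilde y+r$ on $[0,t_1]$. The remainder $r$ collects the contribution of $y$ on $[-\tau,0]$, which vanishes for $t>\tau$, and those of the decaying terms $e^{-B_jt/\eta_j}z_j(0)$. So $I=\int_0^\infty\|r\|^2dt$ is finite and depends only on the initial history. The operator $\mathcal{N}$ is a causal convolution. At frequency $\omega$ and squared wave number $p$, with $b_j=1+D_jp\ge1$, its symbol is
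\[
N=1-\delta\Lambda+k\Bigl(\frac1{i\omega}+\delta\Bigr)\bigl(1-e^{-i\omega\tau}\bigr)+\sum_jc_j\,\frac{\delta-\eta_j/b_j}{b_j+i\eta_j\omega}.
\]
The real part of the $j$th summand is
\[
c_j\frac{\delta b_j-\eta_j}{b_j^2+\eta_j^2\omega^2}\ \ge\ -\frac{c_j\eta_j}{1+\eta_j^2\omega^2},
\]
so that $\mathrm{Re}\,N\ge\Psi(1,\omega)\ge\varepsilon$. Plancherel's theorem gives $\int_0^{t_1}\langle y,\mathcal{N}\tilde y\rangle\,dt\ge\varepsilon\int_0^{t_1}\|y\|^2dt$. Using $|\langle y,r\rangle|\le\frac\varepsilon2\|y\|^2+\frac1{2\varepsilon}\|r\|^2$, we obtain the energy balance
\begin{equation}\label{eq:balance}
\mathcal{F}(t_1)+\frac\varepsilon2\int_0^{t_1}\|\partial_tu\|^2\,dt\ \le\ \mathcal{F}(0)+\frac{I}{2\varepsilon}.
\end{equation}

If a solution exists for all $t\ge0$ and its energy is bounded below, then $\|y\|^2$ is integrable in time. Each $\|z_j\|$ is bounded by a decaying exponential plus the convolution of $\|y\|$ with an exponential kernel. It is therefore square integrable and tends to zero. The derivative of $\|y\|^2$ is now bounded above by an integrable function, so $\|y\|\to0$ as well.

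\begin{result}\label{res:global}
Under~\eqref{eq:act} and~\eqref{eq:cond}, every solution that exists for all $t\ge0$ and has energy bounded below satisfies $\|\partial_t\bq\|\to0$ as $t\to\infty$.
\end{result}

For a localized structure that breathes periodically or quasiperiodically, drifts, rotates, or combines these motions, the energy is bounded and $\|\partial_t\bq\|$ is an almost periodic function of time that is not identically zero. All such solutions are therefore excluded, whatever their amplitude. The derivation of Result~\ref{res:global} applies also on a periodic box, where $\cE$ is automatically bounded below.

\section{Conclusion}

We have characterized the localized structures of the three-component system that time-delayed feedback can stabilize. They are exactly those of Morse index zero, or equivalently those that are stable when the inhibitors are fast. The remaining structures keep at least $n$ real unstable modes on a stable background, for every coupling matrix. This extends the known odd-number and commuting-gain limitations to arbitrary parity and arbitrary gains. Conversely, a single loop in the activator removes all breathing and drift instabilities. Its parameters~\eqref{eq:recipe} require neither the profile, nor its eigenvalues, nor closeness to a Hopf point.

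The stabilizability criterion is exact, but conditions~\eqref{eq:cond} describe only part of the stabilization domain in the $(k,\tau)$ plane. The obstruction relies on the unbounded domain, on constant gains, and on the nonlinearity being confined to one component. Gains that vary in space or time, and systems with nonlinear inhibitors, are not covered by it.

\begin{thebibliography}{99}
\bibitem{Pyragas92} K. Pyragas, Phys. Lett. A \textbf{170}, 421 (1992).
\bibitem{Hoevel} P. H\"ovel and E. Sch\"oll, Phys. Rev. E \textbf{72}, 046203 (2005).
\bibitem{Kyrychko} Y. N. Kyrychko, K. B. Blyuss, S. J. Hogan, and E. Sch\"oll, Chaos \textbf{19}, 043126 (2009).
\bibitem{Dahlem} F. M. Schneider, E. Sch\"oll, and M. A. Dahlem, arXiv:0812.3497.
\bibitem{Laser} T. Schemmelmann \emph{et al.}, arXiv:1704.08869.
\bibitem{Gurevich13} S. V. Gurevich, Phys. Rev. E \textbf{87}, 052922 (2013).
\bibitem{Gurevich14} S. V. Gurevich, \emph{Time-delayed feedback control of breathing localized structures in a three-component reaction-diffusion system}, arXiv:1402.0985.
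\bibitem{Veerman} F. Veerman and I. Schneider, arXiv:2304.03342.
\bibitem{Nakajima} H. Nakajima, Phys. Lett. A \textbf{232}, 207 (1997).
\bibitem{deWolff} B. de Wolff and I. Schneider, arXiv:2103.09168.
\bibitem{Kokame} H. Kokame, K. Hirata, K. Konishi, and T. Mori, IEEE Trans. Autom. Control \textbf{46}, 1908 (2001).
\bibitem{Pyragas01} K. Pyragas, Phys. Rev. Lett. \textbf{86}, 2265 (2001).
\bibitem{Yanagida} E. Yanagida, J. Differential Equations \textbf{179}, 311 (2002).
\bibitem{ChenHu} C.-N. Chen and X. Hu, Calc. Var. Partial Differential Equations \textbf{49}, 827 (2014).
\bibitem{ChenJimboMorita} C.-N. Chen, S. Jimbo, and Y. Morita, Nonlinearity \textbf{28}, 1003 (2015).
\bibitem{LiXingYang} J. Li, Q. Xing, and R. Yang, arXiv:2504.11211.
\bibitem{Schenk} C. P. Schenk, M. Or-Guil, M. Bode, and H.-G. Purwins, Phys. Rev. Lett. \textbf{78}, 3781 (1997).
\bibitem{Heijster} P. van Heijster and B. Sandstede, J. Nonlinear Sci. \textbf{21}, 705 (2011).
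\bibitem{Pushnitski} A. Pushnitski, J. Funct. Anal. \textbf{261}, 2053 (2011).
\bibitem{Robbin} J. Robbin and D. Salamon, Bull. London Math. Soc. \textbf{27}, 1 (1995).
\bibitem{Socolar} J. E. S. Socolar, D. W. Sukow, and D. J. Gauthier, Phys. Rev. E \textbf{50}, 3245 (1994).
\bibitem{OrGuil} M. Or-Guil, M. Bode, C. P. Schenk, and H.-G. Purwins, Phys. Rev. E \textbf{57}, 6432 (1998).
\bibitem{Wu} J. Wu, \emph{Theory and Applications of Partial Functional Differential Equations} (Springer, 1996).
\bibitem{Engel} K.-J. Engel and R. Nagel, \emph{One-Parameter Semigroups for Linear Evolution Equations} (Springer, 2000).
\bibitem{Henry} D. Henry, \emph{Geometric Theory of Semilinear Parabolic Equations} (Springer, 1981).
\bibitem{Leonov} G. A. Leonov, D. V. Ponomarenko, and V. B. Smirnova, \emph{Frequency-Domain Methods for Nonlinear Analysis} (World Scientific, 1996).
\end{thebibliography}

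\end{document}
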